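# $C^*$-CROSSED PRODUCTS BY INVERSE SEMIGROUP ACTIONS AND AUGMENTATIONS OF FELL BUNDLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieben's realization of partial crossed products by inverse semigroup actions is extended to a necessary and sufficient condition on an arbitrary Fell bundle over an inverse semigroup. The main result is that a separable Fell bundle with amenable isotropy groups comes from an action after stabilization if and only if it has a contractive right module retraction onto its unit fibre. The amenability assumption cannot be omitted.

## 1. Introduction

Sieben [17, Theorem 6.2] proved that the crossed product of a $C^*$-algebra $A$ by a partial action of a discrete group has the form $A\times_\beta T$, where $\beta$ is an action of an inverse semigroup $T$ by partial automorphisms. Exel [6] and Exel and Vieira [9] showed that $T$ can be chosen to depend only on the group. The theorem was extended to twisted partial actions by Sieben [18], and to twisted partial actions and Fell bundles of inverse semigroups by Buss and Exel [3]. In these extensions the twist remains: they produce twisted actions or saturated Fell bundles.

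A twist can often be removed by tensoring with the compact operators $\mathcal K$. Packer and Raeburn [16] did this for twisted group actions. It can also be done for Fell bundles over groups [8, Theorem 27.11], [1] and over Hausdorff groupoids [12], [11]. Buss and Meyer [5] showed that it is not always possible for inverse semigroups or non-Hausdorff groupoids. To our knowledge no criterion has been given that tells the two situations apart.

In Section 2 we introduce *augmentations*, which are retractions of a Fell bundle onto its unit fibre that are linear on the right only. In Section 3 we show that Sieben's conclusion holds for a bundle exactly when it has a multiplicative augmentation. This needs no hypothesis and contains his theorem.

The main work is to pass from an arbitrary augmentation to a multiplicative one on the stabilized bundle. In Section 4 we construct a conditional expectation with values in the double dual, and in Section 5 we use amenability to bring its values back into the algebra. In Section 6 we conclude that a separable bundle comes stably from an action if and only if it has an augmentation, provided that certain subgroups $N_\pi$ of its isotropy groups are amenable. This proviso holds for every saturated bundle with nuclear reduced $C^*$-algebra. Consequently all separable noncommutative Cartan pairs, and all separable nuclear Busby–Smith twisted crossed products of [18], are stably untwisted. An example built from $SL_3(\mathbb Z)$ shows that the theorem fails without amenability.

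## 2. Fell bundles and augmentations

This section fixes the notation. Throughout, $S$ is an inverse semigroup with identity $e$. Ideals are closed and two-sided, and a product of subspaces means the closed linear span.

**Definition 2.1** (see [7]). A *Fell bundle* $\mathcal B$ over $S$ is a family of closed subspaces $B_s$ of a $C^*$-algebra such that $B_sB_t\subset B_{st}$, $B_s^*=B_{s^*}$, and $B_s\subset B_t$ for $s\le t$. It is *saturated* if $B_sB_t=B_{st}$ for all $s,t$. It is *separable* if $S$ is countable and each $B_s$ is separable. The algebra $C^*(\mathcal B)$ is universal for families of linear maps on the $B_s$ that respect these products, adjoints and inclusions.

We put $A=B_e$ and $B=C^*(\mathcal B)$, and regard each $B_s$ as a subspace of $B$. Let $M_s$ be its weak\* closure in $B^{**}$, and let $M=M_e=A^{**}$. An ideal $I$ of $A$ has a central support projection $p_I\in M$. We write
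$$I_s=B_s^*B_s,\qquad p_s=p_{I_s},\qquad s\cdot I=B_sIB_s^*.$$
Since $B_sI_s=B_s$ and $B_sI=(s\cdot I)B_s$, we have
$$x=xp_s,\qquad xp_I=p_{s\cdot I}\,x\qquad(x\in M_s).\tag{1}$$
The spaces $B_s\otimes\mathcal K$ form a bundle $\mathcal B\otimes\mathcal K$ whose $C^*$-algebra is $B\otimes\mathcal K$.

**Definition 2.2.** A *functional over the ideal $I$* is a family of bounded right $A$-module maps $\lambda_s:B_sI\to A$ such that $\lambda_t$ extends $\lambda_s$ whenever $s\le t$. An *augmentation* is a functional $\rho$ over $A$ with $\rho_e=\mathrm{id}$ and $\|\rho_s\|\le1$ for all $s$. It is *multiplicative* if
$$\rho_{st}(bc)=\rho_t(\rho_s(b)c)\qquad(b\in B_s,\ c\in B_t).$$

**Example 2.3.** A partial action $\alpha$ of a group gives the bundle $B_g=D_g\delta_g$, whose $C^*$-algebra is the partial crossed product. The formula $\rho_g(a\delta_g)=\alpha_g^{-1}(a)$ defines a multiplicative augmentation.

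A Busby–Smith twisted action $(\beta,w)$ of $S$ gives the saturated bundle $B_s=E_s\delta_s$, whose $C^*$-algebra is $A\times_{\beta,w}S$ [18], [2]. If $s\le t$, then $\beta_t$ extends $\beta_s$ and $a\delta_s=a\delta_t$ for $a\in E_s$. Hence $\rho_s(a\delta_s)=\beta_s^{-1}(a)$ is an augmentation. It need not be multiplicative.

**Example 2.4.** Consider a Fell line bundle over an étale groupoid, possibly non-Hausdorff, with locally compact Hausdorff unit space. Let $S$ be an inverse semigroup of open bisections that contains the unit space and is a basis for the topology. Let $B_s$ consist of the $C_0$-sections over $s$. An augmentation is then a continuous section of the dual line bundle, on the whole groupoid, that has modulus at most $1$ and equals $1$ on the unit space.

**Lemma 2.5.** *If $\lambda$ is a functional over $I$, then there are $\ell_s\in p_IM_{s^*}$ with $\|\ell_s\|\le\|\lambda_s\|$ and $\lambda_s(b)=\ell_sb$ for $b\in B_sI$.*

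*Proof.* The ideal $s\cdot I$ has a contractive approximate identity of elements $e_i=\sum_kb_kb_k^*$, finite sums with $b_k\in B_sI$. Put $m_i=\sum_k\lambda_s(b_k)b_k^*\in IB_{s^*}$. Then $m_ib=\lambda_s(e_ib)\to\lambda_s(b)$, and
$$\|m_i\|^2=\|\lambda_s(e_im_i^*)\|\le\|\lambda_s\|\,\|m_i\|.$$
Take for $\ell_s$ a weak\* cluster point of $(m_i)$. □

We extend $\lambda_s$ to $M_s$ by $\lambda_s(x)=\ell_sx\in M$. This is the unique weak\* continuous extension that vanishes on $M_s(1-p_I)$. The extensions are right $M$-linear and are still compatible with the order. For an augmentation $\rho$ we write $r_s$ in place of $\ell_s$.

Let $\pi$ be an irreducible representation of $A$, with central cover $z_\pi\in M$. Since $Mz_\pi$ is a factor,
$$S_\pi=\{s\in S:z_\pi M_sz_\pi\ne0\}$$
is an inverse subsemigroup of $S$.

**Definition 2.6.** The *isotropy group* $G_\pi$ is the maximal group image of $S_\pi$. Thus $s$ and $t$ have the same class exactly when they have a common lower bound in $S_\pi$.

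Let $J_s\subset I_s$ be the ideal generated by the sets $\mu_s(B_sI)$, where $I$ is any ideal and $\mu$ is any functional over $I$ with $\mu_e=0$. Let $N_\pi$ be the subgroup of $G_\pi$ generated by the classes of those $s\in S_\pi$ with $\pi(J_s)=0$.

In Example 2.4 the $G_\pi$ are the isotropy groups of the groupoid. The groups $N_\pi$ record the arrows that continuous sections fail to separate from the unit space.

## 3. Multiplicative augmentations

Here we characterize the bundles for which Sieben's conclusion holds. Recall from [17] that an *action* of a unital inverse semigroup $T$ on $A$ is a unital homomorphism $t\mapsto(\beta_t:E_{t^*}\to E_t)$ into the partial automorphisms of $A$. The crossed product $A\times_\beta T$ is universal for covariant representations. In it, $a\delta_t=a\delta_{t'}$ whenever $t\le t'$ and $a\in E_t$ [17, Lemma 5.5].

**Definition 3.1.** We say that $\mathcal B$ *comes from an action* if there are an action $\beta$ of a unital inverse semigroup $T$ on $A$ and an isomorphism $C^*(\mathcal B)\to A\times_\beta T$ that is the identity on $A$ and carries each $B_s$ onto some $E_t\delta_t$.

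**Theorem 3.2.** *A Fell bundle comes from an action if and only if it has a multiplicative augmentation. If it is saturated, then one can take $T=S$, with $B_s$ corresponding to $E_s\delta_s$.*

*Proof.* Suppose that $\mathcal B$ comes from $\beta$. Buss, Exel and Meyer [4] show that the algebraic crossed product embeds in the $C^*$-crossed product. Precisely, a linear map on $\bigoplus_tE_t\delta_t$ that is bounded on each summand and respects the order relations descends to the span of the $E_t\delta_t$ in $A\times_\beta T$. So $\sigma(a\delta_t)=\beta_{t^*}(a)$ is well defined on this span. From
$$a\delta_t\,a'\delta_{t'}=\beta_t(\beta_{t^*}(a)a')\delta_{tt'}$$
we get $\sigma(xy)=\sigma(\sigma(x)y)$. The restrictions of $\sigma$ to the $B_s$ form a multiplicative augmentation.

Conversely, let $\rho$ be multiplicative. Then
$$r_{st}xy=r_tr_sxy\qquad(x\in M_s,\ y\in M_t).\tag{2}$$
Taking $t=s^*$ gives $r_{s^*}r_s=p_{s^*}$, and likewise $r_sr_{s^*}=p_s$. Since these elements are contractions,
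$$p_{s^*}=r_s^*r_{s^*}^*r_{s^*}r_s\le r_s^*r_s\le p_{s^*}.$$
Hence $r_s^*=r_s^*r_sr_{s^*}=r_{s^*}$. Thus $u_s=r_s^*\in M_s$ is a partial isometry with $u_s^*u_s=p_s$ and $u_{s^*}=u_s^*$.

We have $u_s^*B_s=\rho_s(B_s)\subset I_s$ and $u_sI_s=\rho_{s^*}(B_{s^*})B_s\subset B_s$. Therefore
$$B_s=u_sI_s=I_{s^*}u_s,$$
and $\operatorname{Ad}u_s$ maps $I_s$ onto $I_{s^*}$. Putting $x=u_s$ and $y=u_t$ in (2) gives $u_su_t=u_{st}(u_t^*p_su_t)$. If $s\le t$, then $u_t^*u_s=\rho_s(u_s)=p_s$, so $u_s=u_tp_s$.

We now follow Sieben's construction. Let $T$ be the semigroup generated by the pairs $[s]=(s,u_s)$. By (1) and the identities above, each of its elements has the form $\tau=(s,u)$, where $u=u_sp_I$ for an ideal $I\subset I_s$. With $\tau^*=(s^*,u^*)$ we have $\tau\tau^*\tau=\tau$, and the elements $\tau^*\tau=(s^*s,p_I)$ commute. So $T$ is an inverse semigroup. Moreover $\tau\le[s]$, and $[s]\le[t]$ if $s\le t$.

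Define $E_{\tau^*}=I$ and $\beta_\tau=\operatorname{Ad}u$. This is an action, and $\tau\mapsto u$ gives a covariant representation in $B^{**}$. We obtain a homomorphism $A\times_\beta T\to B$ with $a\delta_\tau\mapsto au$. In the other direction, the maps $au_s\mapsto a\delta_{[s]}$, for $a\in I_{s^*}$, respect products, adjoints and inclusions because of the order relations in $T$. They define a homomorphism $B\to A\times_\beta T$. The two are mutually inverse since $\tau\le[s]$.

If $\mathcal B$ is saturated, then $u_t^*p_su_t=p_{st}$, so $s\mapsto[s]$ is an isomorphism. □

Applied to the first bundle of Example 2.3, this recovers Sieben's theorem. For the stable problem we use Hilbert modules, as in [12] and [11].

**Definition 3.3.** A *$\mathcal B$-module* is a Hilbert $A$-module $V$ with bilinear maps $V\times B_s\to V$ that are compatible with the order, give the module structure for $s=e$, satisfy $(v\cdot b)\cdot c=v\cdot(bc)$, and satisfy
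$$\langle v\cdot b,w\cdot c\rangle=b^*\langle v,w\rangle c\qquad(b,c\in B_s).$$

**Proposition 3.4.** *Let $\mathcal B$ be separable. Then $\mathcal B\otimes\mathcal K$ comes from an action if and only if there is a full separable $\mathcal B$-module. In that case $\mathcal B$ has an augmentation.*

*Proof.* Let $\sigma$ be a multiplicative augmentation of $\mathcal B\otimes\mathcal K$. The preceding proof shows that $\sigma_s(x)^*\sigma_s(y)=x^*y$. Hence $(A\otimes\mathcal K)(1\otimes e_{11})$ is a full $\mathcal B$-module under $v\cdot b=\sigma_s(v(b\otimes e_{11}))$. An augmentation of $\mathcal B$ is given by
$$\rho_s(b)\otimes e_{11}=(1\otimes e_{11})\sigma_s(b\otimes e_{11}).$$

Conversely, let $V$ be a full separable $\mathcal B$-module. A full countably generated Hilbert module over a $\sigma$-unital algebra $A$ satisfies $V^\infty\cong\ell^2(A)$ [15]. So the exterior tensor product $V^\infty\otimes\mathcal K$, which is a $\mathcal B\otimes\mathcal K$-module, is isomorphic to $A\otimes\mathcal K$ as a Hilbert module. Transport the structure to $A\otimes\mathcal K$.

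Then $\|a\cdot b\|=\|ab\|$ for $a\in A\otimes\mathcal K$ and $b\in B_s\otimes\mathcal K$. Therefore $\sigma_s(b)=\lim_ie_i\cdot b$ exists, where $(e_i)$ is an approximate identity, and defines an augmentation. Since $\sigma_s(ab)=a\cdot b$, we have
$$\sigma_{st}(bc)=\sigma_s(b)\cdot c=\sigma_t(\sigma_s(b)c).$$
Now apply Theorem 3.2. □

## 4. The expectation of an augmentation

In this section $\mathcal B$ has an augmentation $\rho$, not necessarily multiplicative. The goal is Proposition 4.5. It is modelled on the weak conditional expectation of [4], but uses closed central projections where that construction uses open ones.

An element of $M_s$ is called *homogeneous of degree $s$*, and its degree is regarded as part of the data. Elements of $M$ have degree $e$ unless another is indicated.

**Definition 4.1.** For $x\in M_s$ and $y\in M_t$, write $x\equiv y$ if $\lambda_s(x)=\lambda_t(y)$ for every functional $\lambda$ over every ideal.

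Replacing the degree of an element by a larger one does not change its class.

**Lemma 4.2.** *The relation $\equiv$ is preserved by left and right multiplication by homogeneous elements. Congruent elements of the same degree are equal.*

*Proof.* Let $x\equiv y$ have degrees $s$ and $t$. Let $\lambda$ be a functional over $I$, and let $c\in B_u$. The maps $b\mapsto\lambda_{ur}(cb)$ on $B_rI$ form a functional over $I$. Hence $cx\equiv cy$, and by continuity this holds for all $c\in M_u$.

For right multiplication define $\lambda'_r(b)=c\,\ell_{ur}'b$ on $B_r(u\cdot I)$, where $\ell'_{ur}$ denotes the element $\ell_{ru}$ representing $\lambda_{ru}$. This space is spanned by the elements $b'd^*$ with $b'\in B_rB_uI$ and $d\in B_u$, and
$$\lambda'_r(b'd^*)=c\lambda_{ru}(b')d^*\in A.$$
This formula shows that $\lambda'$ is a functional over $u\cdot I$. By (1), $\lambda'_s(x)d=c\lambda_{su}(xd)$ for $d\in M_u$, and similarly for $y$. So $\lambda_{su}(xd)-\lambda_{tu}(yd)$ is annihilated on the left by $B_u$. It lies in $Mp_u$, and is therefore zero.

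Applying $\rho$ shows that congruent elements of $M$ are equal. If $s=t$, then $(x-y)^*x$ and $(x-y)^*y$ are congruent elements of $M$, so $x=y$. □

Put $q_s=p_s-p_{J_s}$. Note that $q_e=1$.

**Lemma 4.3.** *An element $x\in M_s$ is congruent to an element of $M$ if and only if $x=xq_s$. That element is then $\rho_s(x)$.*

*Proof.* If $\lambda$ is a functional over $I$, then so is $\mu=\lambda-\lambda_e\circ\rho$, and $\mu_e=0$. Hence $\mu_s(xq_s)=\mu_s(x)q_s=0$. This says that $xq_s\equiv\rho_s(xq_s)$.

Conversely, suppose $x\equiv a\in M$. Let $\mu$ be a functional over $I$ with $\mu_e=0$, and let $b\in B_sI$. Then $(bx^*)x\equiv(bx^*)a\in M$, so $\mu_s(b)x^*x=\mu_s(bx^*x)=0$. Thus $J_sx^*x=0$, and $x=xq_s$. □

**Lemma 4.4.** *There is a unique $v_s\in M_s$ with $v_s\equiv q_s$. It commutes with $M$, and*

(i) *$v_s^*v_s=v_sv_s^*=q_s=q_{s^*}$ and $v_s^*=v_{s^*}$;*

(ii) *$q_sq_t\le q_{st}$ and $v_sv_t=v_{st}q_sq_t$;*

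(iii) *$q_s\le q_t$ if $s\le t$.*

*Proof.* Let $x\in M_sq_s$ and $a\in M$. From $x\equiv\rho_s(x)$ we get $ax\equiv a\rho_s(x)$ and $x^*x\equiv x^*\rho_s(x)$. Applying $\rho$ gives
$$\rho_s(ax)=a\rho_s(x),\qquad x^*x=\rho_{s^*}(x^*)\rho_s(x).$$
Since $\rho$ is contractive, $\rho_s$ is isometric on $M_sq_s$. It is weak\* continuous, so its range is weak\* closed by the Krein–Šmulian theorem. This range is an ideal of $M$ containing every such $x^*x$, so it contains $q_s$. This proves that $v_s$ exists. Uniqueness and the relation $av_s=v_sa$ follow from Lemma 4.2.

Next, $v_s^*v_s\equiv v_s^*q_s=v_s^*$. So $v_s^*v_s=\rho_{s^*}(v_s^*)$, which gives $\|v_s\|\le1$. As $r_sv_s=q_s$, we have $q_s\le v_s^*v_s\le q_s$. Consequently $v_s^*\equiv q_s$ and $v_sv_s^*=q_s$.

Finally, if $x\in M_t$ is congruent to a central projection $z$, then Lemmas 4.3 and 4.2 give $z\le q_t$ and $x=v_tz$. The remaining statements follow by applying this to $v_s^*\in M_{s^*}$, to $v_sv_t\in M_{st}$, and to $v_s\in M_t$. □

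**Proposition 4.5.** *There is a normal conditional expectation $P:B^{**}\to M$ such that*

(i) *$P(x)=\rho_s(x)q_s=\rho_s(x)(1-p_{J_s})$ for $x\in M_s$;*

(ii) *$P(x)=P(y)$ if $x\equiv y$;*

(iii) *$P(b^*xc)=b^*P(x)c$ for $x\in B^{**}$ and $b,c\in M_t$.*

*Proof.* Define $P$ on homogeneous elements by (i), so that $P(x)\equiv xq_s$. Let $x\equiv y$ have degrees $s$ and $t$. Then $yq_s\equiv P(x)$, so $yq_s=yq_sq_t$ by Lemma 4.3. In the same way $xq_sq_t=xq_t\equiv P(y)$. Hence
$$P(x)\equiv yq_sq_t\equiv xq_sq_t\equiv P(y),$$
which proves (ii).

We show that $\sum_{s,t\in F}P(x_s^*x_t)\ge0$ for finite $F\subset S$ and $x_s\in M_s$. Let $z$ be an atom of the Boolean algebra generated by the $q_{s^*t}$ with $s,t\in F$. Write $s\sim t$ if $z\le q_{s^*t}$. By Lemma 4.4 this relation is symmetric and transitive, and $zP(x_s^*x_t)=0$ unless $s\sim t$. Fix $u$ in one class, and put $y_s=x_sv_{s^*u}z\in M_u$ for $s$ in that class. Then $y_s^*y_t\in M$ and
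$$y_s^*y_t\equiv zx_s^*x_tz\equiv zP(x_s^*x_t).$$
So the class contributes $(\sum y_s)^*(\sum y_s)\ge0$.

Thus $P(x^*y)$ is an $M$-valued semi-inner product on the algebraic direct sum $\bigoplus_sM_s$. Left multiplication by $b\in B_t$ is bounded for it, because $\|b\|^2-b^*b$ is a positive element of $M$. These operators respect products and adjoints, and by (ii) they respect inclusions. They give a representation of $B$ on the completed Hilbert module. The normal extension of $x\mapsto\langle1,x1\rangle$ is the required expectation.

It suffices to prove (iii) for $x\in M_s$, and we may treat $xq_s$ and $x(1-q_s)$ separately. If $x=xq_s$, then $b^*xc\equiv b^*P(x)c\in M$, and (ii) applies.

Suppose that $xq_s=0$, and put $z=q_{t^*st}$. Then
$$y=(bb^*)x(czc^*)\equiv bP(b^*xc)c^*\in M.$$
The degree of $y$ is at most $s$, so $y=yq_s$. Since $czc^*\in M$ commutes with $q_s$, we get $y=0$. Hence $b^*xcz=0$, and both sides of (iii) vanish. □

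## 5. Construction of a module

In this section $\mathcal B$ is separable, has an augmentation, and has all groups $N_\pi$ amenable. For $h\ge0$ the form $P(x^*hy)$ has the invariance required in Definition 3.3, but its values lie in $M$. We find a sequence of such forms whose limit has values in $A$.

Let $C\subset M$ be the $C^*$-algebra generated by all the projections $p_I$. Put
$$\tilde A=C^*(A,C),\qquad\tilde B=C^*(B,C)\subset B^{**}.$$
By (1), $C$ and the spaces $B_sC$ span a dense subalgebra of $\tilde B$. By Proposition 4.5(i), $P$ restricts to a conditional expectation $\tilde B\to\tilde A$. Let
$$Q:\tilde B^{**}\to\tilde A^{**},\qquad j:B^{**}\to\tilde B^{**}$$
be the double transposes of this expectation and of the inclusion $B\to\tilde B$.

We regard $\tilde B$ as a subalgebra of $\tilde B^{**}$ in the canonical way. The normal homomorphism $j$ is the identity on $B$, but in general $j(p_I)\ne p_I$.

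**Lemma 5.1.**

(i) *$j$ maps the centre of $M$ into the centre of $\tilde A^{**}$.*

(ii) *$Q(j(x))=(1-p_{J_s})\,j(P(x))$ for $x\in M_s$.*

(iii) *$Q(b^*Xc)=b^*Q(X)c$ for $X\in\tilde B^{**}$ and $b,c\in j(M_t)$.*

*Proof.* If $z$ is central in $M$, then $j(z)\in\tilde A^{**}$ commutes with $A$. It also commutes with $C$, which is central in $\tilde A^{**}$. This proves (i).

Let $p=p_{J_s}$. The element $j(p)$ is the weak\* limit of an approximate identity of $J_s$, so $(1-p)j(p)=0$. For $b\in B_s$ we have $\rho_s(b)\in A$, and therefore
$$(1-p)j(P(b))=(1-p)\bigl(\rho_s(b)-\rho_s(b)j(p)\bigr)=P(b)=Q(b).$$
Now (ii) follows by normality. Statement (iii) follows from Proposition 4.5(iii) by separate weak\* continuity. □

For a nonzero central projection $z\in M$, Lemma 4.4 shows that
$$U(z)=\{v_tz:z\le q_t\}$$
is a group of unitaries in $zB^{**}z$.

**Lemma 5.2.** *Let $F\subset S$ be finite and let $\varepsilon>0$. There are countably many nonzero central projections $z_m\in M$ with sum $1$ such that each $z=z_m$ admits a list $g_1,\dots,g_n\in U(z)$ with the following property. For each $s\in F$, either $zq_s=0$, or $z\le q_s$ and there is an injective map $i\mapsto i'$, defined on at least $(1-\varepsilon)n$ indices, with $g_iv_s=g_{i'}$.*

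*Proof.* Fix an irreducible $\pi$. We have $z_\pi\le q_s$ exactly when $s\in S_\pi$ and $\pi(J_s)=0$; for the forward implication note that $z_\pi v_sz_\pi\neq0$. By Lemma 4.4 the classes of these elements $s$ make up all of $N_\pi$.

By amenability there are $t_1,\dots,t_n$ with $z_\pi\le q_{t_i}$ whose classes are distinct and form a Følner set. That is, for each $s\in F$ with $z_\pi\le q_s$, at least $(1-\varepsilon)n$ of the elements $t_is$ have the same class as some $t_{i'}$. For each such coincidence choose $r\in S_\pi$ below both $t_is$ and $t_{i'}$.

Let $z$ be the product of the $q_{t_i}$, of these finitely many $p_r$, and, for each $s\in F$, of whichever of $q_s$ and $1-q_s$ dominates $z_\pi$. Then $z\ge z_\pi$. Put $g_i=v_{t_i}z$. For each coincidence,
$$g_iv_s\in M_{t_is}p_r=M_r\subset M_{t_{i'}},$$
and $g_iv_s\equiv z\equiv g_{i'}$. So $g_iv_s=g_{i'}$ by Lemma 4.2. Thus $z$ has the stated property, and so does every nonzero central projection below it.

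Since $S$ is countable, only countably many $z$ occur as $\pi$ varies. Disjointifying them gives orthogonal projections $z_m$, each a linear combination of projections $p_I$, with $\sum_m\omega(z_m)=1$ for every pure state $\omega$ of $A$. By Choquet's theorem every state of the separable algebra $A$ is the barycentre of a probability measure on the pure states. The barycentric formula holds for each $p_I$ by monotone convergence, and hence for each $z_m$. So $\sum_m\omega(z_m)=1$ for every state, and $\sum_mz_m=1$. □

**Lemma 5.3.** *There is a net of positive elements $k_\alpha\in\tilde B^{**}$ such that*
$$Q\bigl(j(x)^*k_\alpha j(y)\bigr)\to j(P(x^*y))$$
*weak\* for all homogeneous $x$ and $y$.*

*Proof.* Fix $F$, $\varepsilon$ and one projection $z=z_m$ from Lemma 5.2. Let $U=j(U(z))$ and $w_i=j(g_i)$, and let $Z$ be the centre of $\tilde A^{**}j(z)$. By Lemma 5.1(iii), $U$ normalizes $\tilde A^{**}j(z)$ and hence $Z$. By Lemma 5.1(i) and (ii),
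$$Q(j(v_tz))=(1-p_{J_t})j(z)\qquad(z\le q_t)$$
is a projection in $Z$. So for every character $\chi$ of $Z$, the function $\chi\circ Q$ on $U$ is positive definite with values in $\{0,1\}$. It is therefore the indicator function of a subgroup $H_\chi$.

Put
$$d_i=\sum_{l=1}^nQ(w_i^*w_l)\in Z,\qquad\xi=n^{-1/2}\sum_{i=1}^nw_id_i^{-1/2}.$$
The inverses exist in $Z$ because $d_i\ge j(z)$. For $w\in U$ let
$$d_i'=w^*d_iw=\sum_lQ\bigl((w_iw)^*w_lw\bigr).$$
Then
$$Q(\xi^*\xi w)=\frac1n\sum_{i,l}d_i^{-1/2}\,Q(w_i^*w_lw)\,(d'_l)^{-1/2}\in Z.$$
For a left coset $\gamma$ of $H_\chi$, let $a_\gamma$ count the indices $i$ with $w_i\in\gamma$, and let $b_\gamma$ count those with $w_iw\in\gamma$. The last formula gives
$$\chi(Q(\xi^*\xi w))=\frac1n\sum_\gamma\sqrt{a_\gamma b_\gamma}.$$
This number lies between $\frac1n\sum_\gamma\min(a_\gamma,b_\gamma)$ and $1$. Consequently
$$Q(\xi^*\xi)=j(z),\qquad\|Q(\xi^*\xi j(v_sz))-j(z)\|\le\varepsilon\quad(s\in F,\ z\le q_s).\tag{3}$$

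We claim that
$$\|Q(\xi^*\xi j(y))-j(zP(y))\|\le\varepsilon\|y\|\qquad(s\in F,\ y\in M_s).\tag{4}$$
If $z\le q_s$, then $yz=v_szP(y)$ by Lemma 4.2. Since $j(z)$ is central in $\tilde A^{**}$,
$$Q(\xi^*\xi j(y))=Q(\xi^*\xi j(yz))=Q(\xi^*\xi j(v_sz))\,j(P(y)),$$
and (3) applies. If $zq_s=0$, then for $g\in U(z)$ we have $gy\equiv zy$, so $P(gy)=zP(y)=0$. By Lemma 5.1(ii), $Q(wj(y))=0$ for all $w\in U$. As $\xi^*\xi$ is a sum of terms $dw$ with $d\in Z$ and $w\in U$, both terms in (4) vanish.

Write $\xi_m$ for the element obtained from $z_m$, and let $k=\sum_{m\le N}\xi_m^*\xi_m$. Then $Q(k)\le1$. The errors in (4) lie under orthogonal central projections, so
$$\|Q(kj(y))-j((z_1+\dots+z_N)P(y))\|\le\varepsilon\|y\|\qquad(s\in F,\ y\in M_s).$$
Let $F$ increase and $\varepsilon$ decrease, and take $N$ so large that $z_1+\dots+z_N$ lies in a prescribed $\sigma$-strong neighbourhood of $1$. We obtain a net with $Q(k_\alpha)\le1$ and $Q(k_\alpha j(y))\to j(P(y))$ for all homogeneous $y$.

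Finally let $x\in M_s$ and put $\theta_\alpha=Q(j(x)^*k_\alpha j(y))$. By the Cauchy–Schwarz inequality and Lemma 5.1(iii), $\|\theta_\alpha\|\le\|x\|\|y\|$. For $b,c\in M_s$,
$$\theta_\alpha j(b^*c)=j(x)^*Q(k_\alpha j(yb^*))j(c)\ \to\ j(x^*P(yb^*)c)=j(P(x^*y))\,j(b^*c).$$
So every cluster point $\theta$ satisfies $\theta j(p_s)=j(P(x^*y))j(p_s)$. Since $p_sx^*=x^*$, the central projection $j(p_s)$ fixes both $\theta$ and $j(P(x^*y))$. Hence they are equal. □

**Corollary 5.4.** *Let $x_i,y_i\in\{1\}\cup\bigcup_sB_s$ for $i\le n$, and define $\Phi:\tilde B\to\tilde A^n$ by $\Phi(h)=(P(x_i^*hy_i))_i$. If $h\in\tilde B_+$, then $j(\Phi(h))$ lies in the weak\* closure of $\Phi(\tilde B_+)$ in $(\tilde A^{**})^n$.*

*Proof.* By norm continuity we may assume $h=g^*g$, where $g$ is a finite sum of homogeneous elements. Put $h_\alpha=j(g)^*k_\alpha j(g)$. By Lemma 5.3,
$$j(P(x_i^*hy_i))=\lim_\alpha Q(x_i^*h_\alpha y_i).$$
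Each $h_\alpha$ is a weak\* limit of elements of $\tilde B_+$, and $Q$ is normal and agrees with $P$ on $\tilde B$. □

The next proof combines Day's convexity argument with successive approximations of the kind used in Michael's selection theorem [14].

**Theorem 5.5.** *Under the assumptions of this section there is a full separable $\mathcal B$-module.*

*Proof.* Choose a countable subset of $\{1\}\cup\bigcup_sB_s$ that contains $1$ and a dense subset of each $B_s$. Enumerate its pairs as $(x_i,y_i)$, beginning with $(1,1)$. Put $\Phi_n(h)=(P(x_i^*hy_i))_{i\le n}$.

Fix $a\in A_+$ and $\varepsilon>0$, and let $\varepsilon_n=2^{-n}\varepsilon$. We construct $h_n\in\tilde B_+$ and $a_{n,i}\in A$ such that
$$\|P(x_i^*h_ny_i)-a_{n,i}\|\le\varepsilon_n,\qquad\|a_{n+1,i}-a_{n,i}\|\le\varepsilon_n\qquad(i\le n).\tag{5}$$
Begin with $h_1=a_{1,1}=a$. Given the $n$th stage, consider the convex set
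$$Y=\{(a'_i)\in A^{n+1}:\|a'_i-a_{n,i}\|\le\varepsilon_n\text{ for }i\le n\}.$$
By Goldstine's theorem $\Phi_{n+1}(h_n)$ is in the weak\* closure of $Y$ in $M^{n+1}$. Since $j$ is normal and fixes $A$, the point $j(\Phi_{n+1}(h_n))$ is in the weak\* closure of $Y$ in $(\tilde A^{**})^{n+1}$. By Corollary 5.4 it is also in the weak\* closure of $\Phi_{n+1}(\tilde B_+)$.

Hence $0$ lies in the weak closure of the convex set $\Phi_{n+1}(\tilde B_+)-Y\subset\tilde A^{n+1}$. By the Hahn–Banach theorem it lies in the norm closure. This provides the next stage.

By (5), each sequence $P(x_i^*h_ny_i)$ converges in norm to an element of $A$. In particular $P(h_n)\to a_\infty\in A$, where $\|a_\infty-a\|\le\varepsilon$. For $x\in B_s$ and $y\in B_t$, the Cauchy–Schwarz inequality and Proposition 4.5(iii) give
$$\|P(x^*h_ny)\|\le\|x\|\,\|y\|\,\|P(h_n)\|.$$
It follows that
$$\langle x,y\rangle=\lim_nP(x^*h_ny)$$
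exists for all $x,y$ in the linear span of the $B_s$, and is an $A$-valued semi-inner product. It satisfies $\langle xb,yc\rangle=b^*\langle x,y\rangle c$ for $b,c\in B_s$. So its separated completion is a separable $\mathcal B$-module under right multiplication.

The ideal spanned by the inner products contains $Aa_\infty A$, and hence $a_\infty$. Now take $a$ strictly positive and form the direct sum of the modules for $\varepsilon=1,\frac12,\frac13,\dots$. Its inner products span an ideal containing $a$, so it is full. □

## 6. Connection with crossed products

Putting the preceding sections together gives the main result.

**Theorem 6.1.** *Let $\mathcal B$ be a separable Fell bundle over $S$ with unit fibre $A$. Suppose that $N_\pi$ is amenable for every irreducible representation $\pi$ of $A$; this holds in particular if the isotropy groups are amenable. Then the following are equivalent:*

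(i) *there are an action $\beta$ of a unital inverse semigroup $T$ on $A\otimes\mathcal K$ and an isomorphism*
$$C^*(\mathcal B)\otimes\mathcal K\cong(A\otimes\mathcal K)\times_\beta T$$
*that is the identity on $A\otimes\mathcal K$ and carries each $B_s\otimes\mathcal K$ onto some $E_t\delta_t$;*

(ii) *$\mathcal B$ has an augmentation.*

*If these hold and $\mathcal B$ is saturated, then one can take $T=S$, and $C_r^*(\mathcal B)\otimes\mathcal K$ is isomorphic to the reduced crossed product by $\beta$.*

*Proof.* By Proposition 3.4, (i) implies (ii). The converse follows from Theorem 5.5 and Proposition 3.4. In the saturated case Theorem 3.2 identifies $\mathcal B\otimes\mathcal K$ with the Fell bundle of an action of $S$, so the reduced algebras agree as well. □

For the applications we recall the weak conditional expectation $\mathbb E:C_r^*(\mathcal B)\to M$ of a saturated bundle [4]. It is a completely positive contractive $A$-bimodule map, given on $B_s$ by $\mathbb E(b)=bp_{K_s}$, where $K_s$ is the ideal generated by the $B_f$ with $f\le s,e$. If $s\in S_\pi$ has nontrivial class in $G_\pi$, then no such $f$ lies in $S_\pi$, so $\pi(K_s)=0$.

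**Corollary 6.2.** *Let $\mathcal B$ be separable and saturated, with $C_r^*(\mathcal B)$ nuclear. Then $\mathcal B\otimes\mathcal K$ comes from an action if and only if $\mathcal B$ has an augmentation.*

*Proof.* We check by a standard argument that each $G_\pi$ is amenable. Let $p\le z_\pi$ be a minimal projection of $M$. The von Neumann algebra $W=pC_r^*(\mathcal B)^{**}p$ is injective.

The space $pM_sp$ is zero for $s\notin S_\pi$. For $s\in S_\pi$ it is nonzero, and $x^*y,\,xy^*\in\mathbb Cp$ for all $x,y$ in it. So it is spanned by a unitary of $W$, and it depends only on the class of $s$. Thus $W$ is generated by a projective representation of $G_\pi$.

The normal extension of $\mathbb E$ gives a state of $W$ that vanishes on the unitaries of nontrivial class. Its GNS representation maps $W$ onto a twisted group von Neumann algebra on $\ell^2(G_\pi)$, which is therefore injective. Composing a conditional expectation onto this algebra with the trace, and restricting to $\ell^\infty(G_\pi)$, gives an invariant mean. □

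**Corollary 6.3.** *Let $(\beta,w)$ be a Busby–Smith twisted action, in the sense of [18], of a countable inverse semigroup $S$ on a separable $C^*$-algebra $A$. Suppose that the isotropy groups are amenable or that $A\times_{\beta,w}S$ is nuclear. Then there is an untwisted action $\beta'$ of $S$ with*
$$(A\times_{\beta,w}S)\otimes\mathcal K\cong(A\otimes\mathcal K)\times_{\beta'}S.$$

*Proof.* Example 2.3 supplies an augmentation. Apply Theorem 6.1 or Corollary 6.2. □

**Corollary 6.4.** *Let $\mathcal B$ be separable and saturated, and suppose that $\mathbb E$ takes values in $A$. Then all the groups $N_\pi$ are trivial, and $\mathcal B\otimes\mathcal K$ comes from an action of $S$.*

*Proof.* The map $\mathbb E$ is an augmentation. Let $s\in S_\pi$ have nontrivial class, and choose $c\in B_s$ with $\pi(c^*c)\ne0$. The functional
$$\mu_t(b)=\mathbb E(c^*b)-\mathbb E(c)^*\mathbb E(b)$$
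has $\mu_e=0$ and $\pi(\mu_s(c))=\pi(c^*c)\ne0$. So $\pi(J_s)\ne0$. □

This is the analogue of the Hausdorff case, where a module can also be written down directly from $\mathbb E$, as in [12] and [11]. By [7] and [13], a separable $C^*$-algebra with a noncommutative Cartan subalgebra $A$ is the reduced algebra of a bundle of this kind. It is therefore stably the reduced crossed product of $A\otimes\mathcal K$ by an inverse semigroup action.

The next example is essentially the counterexample of Buss and Meyer [5]. Its failure is explained by the lack of an augmentation.

**Example 6.5.** Let $S=\{e,g,f\}$, where $g^2=e$ and $f$ is a zero element. Among the continuous $2\times2$ matrix functions on $[0,1]$, let $B_e$, $B_g$ and $B_f$ consist of those whose value at $0$ is diagonal, off-diagonal and zero, respectively. An augmentation would satisfy $\rho_g(b)a=\rho_f(ba)=ba$ for all $a\in B_f$. Then $\rho_g(b)=b$, which is not in $A$ unless $b(0)=0$.

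The last example shows that the hypotheses of Theorem 6.1 and Corollary 6.3 cannot be dropped, even for commutative $A$. It is a twisted, non-Hausdorff variant of the group bundles of Higson, Lafforgue and Skandalis [10].

**Example 6.6.** Let $\Gamma=SL_3(\mathbb Z)$. Let $X=\{1,2,\dots,\infty\}$ be the one-point compactification of the positive integers, and let $X_0$ be the set of primes congruent to $1$ modulo $3$.

For $n\in X_0$, let $H_n\subset\Gamma$ consist of the matrices that are scalar modulo $n$. It maps onto the centre of $SL_3(\mathbb F_n)$, which has order $3$. So it has a nontrivial character $\chi_n$ that is invariant under conjugation by $\Gamma$. For the other finite $n$ put $H_n=\Gamma$, and put $H_\infty=\{1\}$, with trivial characters in both cases.

Let $u$ be the direct sum over $x\in X$ of the representations of $\Gamma$ induced from $\chi_x$. Let $A=C(X)$ act by scalars on the summands, and let $1_n\in A$ be the indicator function of $n$. Then $1_nu_h=\chi_n(h)1_n$ for $h\in H_n$. Put
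$$S=\Gamma\sqcup\bigsqcup_{n<\infty}\Gamma/H_n\sqcup\{0\}.$$
Here $\Gamma$ multiplies cosets through the quotient maps, and cosets with different indices $n$ have product $0$. The spaces
$$B_g=Au_g,\qquad B_{gH_n}=\mathbb C1_nu_g,\qquad B_0=0$$
form a separable saturated Fell bundle over $S$.

Enumerate $\Gamma$, beginning with the identity. Let $c_x(g)$ be the first element of $gH_x$, and put $f_g(x)=\chi_x(c_x(g)^{-1}g)$. A nonidentity element of $\Gamma$ is scalar modulo only finitely many primes. So $f_g(x)=1$ for all large $x$, and $f_g\in A$. Also $f_1=1$, and $f_{gh}(n)=\chi_n(h)f_g(n)$ for $h\in H_n$. Hence $\rho_g(au_g)=af_g$ defines an augmentation. The elements $\delta_g=\bar f_gu_g$ and $\delta_{gH_n}=1_n\delta_g$ exhibit $\mathcal B$ as the bundle of a Busby–Smith twisted action, with $w_{s,t}=\delta_s\delta_t\delta_{st}^*$.

Suppose that there were a full $\mathcal B$-module $V$. Choose $v\in V$ with $\langle v,v\rangle(\infty)=1$. The elements $u_g$ act unitarily on the Hilbert spaces $V1_n$, and $H_n$ acts there by $\chi_n$. For each $g$ the continuous function
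$$\langle v\cdot u_g-v,\ v\cdot u_g-v\rangle$$
vanishes at every finite $n\notin X_0$, and so tends to zero at $\infty$. Thus the vectors $v1_n$ are asymptotically invariant, and their norms tend to $1$.

By Kazhdan's property (T) for $\Gamma$, the space $V1_n$ contains a nonzero invariant vector for all large $n$. This is impossible for $n\in X_0$, since $\chi_n\ne1$. By Proposition 3.4, $\mathcal B\otimes\mathcal K$ does not come from an action.

When some $N_\pi$ is not amenable, Theorem 3.2 and Proposition 3.4 still give necessary and sufficient conditions. We do not know whether every countable nonamenable group can take the place of $SL_3(\mathbb Z)$ in a suitable counterexample.

## References

[1] F. Abadie, A. Buss, D. Ferraro, *Morita enveloping Fell bundles*, Bull. Braz. Math. Soc. **50** (2019), 3–35.

[2] A. Buss, R. Exel, *Twisted actions and regular Fell bundles over inverse semigroups*, Proc. London Math. Soc. **103** (2011), 235–270.

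[3] A. Buss, R. Exel, *Inverse semigroup expansions and their actions on $C^*$-algebras*, Illinois J. Math. **56** (2012), 1185–1212.

[4] A. Buss, R. Exel, R. Meyer, *Reduced $C^*$-algebras of Fell bundles over inverse semigroups*, Israel J. Math. **220** (2017), 225–274.

[5] A. Buss, R. Meyer, *Inverse semigroup actions on groupoids*, Rocky Mountain J. Math. **47** (2017), 53–159.

[6] R. Exel, *Partial actions of groups and actions of inverse semigroups*, Proc. Amer. Math. Soc. **126** (1998), 3481–3494.

[7] R. Exel, *Noncommutative Cartan subalgebras of $C^*$-algebras*, New York J. Math. **17** (2011), 331–382.

[8] R. Exel, *Partial dynamical systems, Fell bundles and applications*, Amer. Math. Soc., Providence, 2017.

[9] R. Exel, F. Vieira, *Actions of inverse semigroups arising from partial actions of groups*, J. Math. Anal. Appl. **363** (2010), 86–96.

[10] N. Higson, V. Lafforgue, G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. **12** (2002), 330–354.

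[11] M. Ionescu, A. Kumjian, A. Sims, D. P. Williams, *A stabilization theorem for Fell bundles over groupoids*, Proc. Roy. Soc. Edinburgh Sect. A **148** (2018), 79–100.

[12] A. Kumjian, *Fell bundles over groupoids*, Proc. Amer. Math. Soc. **126** (1998), 1115–1125.

[13] B. K. Kwaśniewski, R. Meyer, *Noncommutative Cartan $C^*$-subalgebras*, Trans. Amer. Math. Soc. **373** (2020), 8697–8724.

[14] E. Michael, *Continuous selections I*, Ann. of Math. **63** (1956), 361–382.

[15] J. A. Mingo, W. J. Phillips, *Equivariant triviality theorems for Hilbert $C^*$-modules*, Proc. Amer. Math. Soc. **91** (1984), 225–230.

[16] J. A. Packer, I. Raeburn, *Twisted crossed products of $C^*$-algebras*, Math. Proc. Cambridge Philos. Soc. **106** (1989), 293–311.

[17] N. Sieben, *$C^*$-crossed products by partial actions and actions of inverse semigroups*, J. Austral. Math. Soc. Ser. A **63** (1997), 32–46.

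[18] N. Sieben, *$C^*$-crossed products by twisted inverse semigroup actions*, J. Operator Theory **39** (1998), 361–393.
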